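# UNIVERSAL INEQUALITIES FOR JUMPING COEFFICIENTS AND SPECTRAL NUMBERS

Claude

*Autonomous unpublished manuscript*

## Introduction

Ein, Lazarsfeld, Smith and Varolin [5] showed that the jumping coefficients of an ideal satisfy $\xi_{i+1}\le \xi_i+\xi_1$, and asked whether these numbers obey other universal inequalities [5, Remark 1.18]. For an isolated hypersurface singularity, the jumping coefficients below $1$ are the beginning of the Steenbrink spectrum, so the question makes sense for the whole spectrum. We prove an inequality of isoperimetric type: *an open interval of length one contains a definite fraction of the number of spectral numbers on its lighter side, the fraction depending only on the dimension.* The main step is a product theorem relating higher multiplier ideals to powers of the Jacobian ideal. We also determine the best bound for each jumping coefficient of an ideal of finite colength in terms of its log canonical threshold.

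To state the results, let $\mathcal O=\mathbf C\{x_1,\dots,x_d\}$, with maximal ideal $\mathfrak m$, and let $f\in\mathfrak m^2$ have an isolated critical point. Write
$$f_i=\partial f/\partial x_i,\qquad J=(f_1,\dots,f_d),\qquad \mu=\dim_{\mathbf C}\mathcal O/J .$$
The spectrum of $f$ consists of rational numbers $0<\alpha_1\le\dots\le\alpha_\mu<d$, symmetric about $d/2$ [22]. Given an interval $T$, we denote by $\nu\,T$ the number of indices $i$ with $\alpha_i\in T$.

**Theorem A.** *For every real number $\alpha$,*
$$\nu(\alpha,\alpha+1)\ \ge\ (4d)^{-d}\cdot\min\big\{\nu(-\infty,\alpha]\,,\ \nu[\alpha+1,\infty)\big\}.$$

Nothing is assumed about $f$ beyond the isolatedness of its singularity. The bound is relative to the size of the tail, so it retains its content when that tail is a tiny part of the spectrum. Theorem 4.1 gives a better constant away from the centre.

The Hodge numbers $s_p=\dim \mathrm{Gr}_F^pH^{d-1}$ of the (reduced) cohomology of the Milnor fibre are given by $s_p=\nu(d-p-1,d-p]$. Theorem A says that this sequence has no deep valleys.

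**Corollary B.** *For every $p$,*
$$s_p\ \ge\ (4d)^{-d}\cdot\min\Big\{\sum_{i<p}s_i\,,\ \sum_{i>p}s_i\Big\}.$$
*Moreover, if $d\ge 2$ then*
$$\nu\big(0,\tfrac{d-1}{2}\big]\ \le\ \big(1-(4d)^{-d}\big)\cdot\frac{\mu}{2}.\tag{1}$$

The symmetry of the spectrum alone gives the bound $\mu/2$ in (1), as in [5, Remark 3.10]. The expected bound comes from K. Saito's comparison of the spectrum with a sum of $d$ independent uniform variables [15]. The *higher Durfee–Saito conjecture* of Eriksson and Freixas i Montplet [6] predicts that
$$\nu(0,j]\ <\ \mu\cdot\mathrm{vol}\Big\{t\in[0,1]^d\ \Big|\ \sum t_i\le j\Big\}\qquad\text{for integers } 1\le j\le \tfrac{d-1}2 .$$
For $j=1$ this is Durfee's inequality $d!\,p_g<\mu$. It was recently proved for $d\geq 4$ by Liu, Yau and Zhang [12], who also describe the work of others on this case. We do not prove the conjecture. It would replace $(4d)^{-d}$ in (1), for odd $d$, by a quantity of order $d^{-1/2}$, and our constant is far from that. What we obtain is a bound uniform in $f$ at every level of the Hodge filtration.

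The proof uses M. Saito's microlocal $V$-filtration [18], [19]. This is a decreasing chain of ideals $\mathcal V^\alpha\subseteq\mathcal O$, also known as higher multiplier ideals [21]. It agrees with the chain of multiplier ideals of $f$ for $\alpha\le1$ and detects the rest of the spectrum for $\alpha>1$. In [5, §4] Jacobian ideals are shown to lie in multiplier ideals. The next result is an inclusion in the opposite direction.

**Theorem C.** *For all real numbers $\alpha,\beta$ with $\alpha+\beta>d$,*
$$\mathcal V^{\alpha}\cdot\mathcal V^{\beta}\ \subseteq\ J^{\lceil \alpha+\beta-d\rceil}.$$

The inclusion in the first power of $J$ is classical: it expresses the compatibility of the spectrum with the residue pairing [23], [17]. The point of Theorem C is to reach the higher powers, and the inclusion in $J^2$ is what drives Theorem A.

Finally, let $\mathfrak a$ be an ideal of finite colength, and let $\kappa_1(\mathfrak a)\le\kappa_2(\mathfrak a)\le\cdots$ be its jumping coefficients repeated according to multiplicity. For $w\in\mathbf R_{>0}^d$, let $\kappa_1(w)\le\kappa_2(w)\le\cdots$ be the numbers $\sum(e_i+1)w_i$, where $e\in\mathbf N^d$, listed with repetitions. When $w_i=1/m_i$, these are the jumping coefficients of the diagonal ideal $(x_1^{m_1},\dots,x_d^{m_d})$.

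**Theorem D.** *There is a vector $w\in\mathbf R_{>0}^d$ such that*
$$\kappa_1(\mathfrak a)=\kappa_1(w)\qquad\text{and}\qquad \kappa_i(\mathfrak a)\le\kappa_i(w)\quad\text{for all } i .$$

In §1 we recall what is needed about the ideals $\mathcal V^\alpha$. Theorem C is proved in §2. Section 3 contains an inequality for lengths, obtained by reduction to positive characteristic, and in §4 we deduce Theorem A and Corollary B. Theorem D is proved in §5, which is independent of the other sections.

## 1. Higher Multiplier Ideals and the Spectrum

This section fixes notation and lists the known results on which the proofs rest. Our conventions are those of [9, §1].

Let $u$ be a variable and put $M=\mathcal O[u,u^{-1}]$. Consider on $M$ the operators
$$D_i=f_i-u\,\frac{\partial}{\partial x_i},\qquad \theta=u\,\frac{\partial}{\partial u}+\frac fu .$$
They satisfy
$$[D_i,D_j]=0,\qquad [D_i,x_j]=-\delta_{ij}\,u,\qquad[\theta,D_i]=D_i .\tag{2}$$
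On setting $u=\partial_t^{-1}$, the module $M$ becomes the microlocalization $\mathcal O[\partial_t,\partial_t^{-1}]\,\delta(t-f)$ of the graph module of $f$. The vector field $\partial/\partial x_i$ then acts as $-u^{-1}D_i$, and $\partial_t t$ acts as $\theta$. The quotient
$$G=M\Big/\sum D_iM$$
is the Gauss–Manin system of $f$, and the image $H''\subseteq G$ of $\mathcal O$ is the Brieskorn lattice.

The module $M$ carries the microlocal $V$-filtration. It is a decreasing, discrete, left-continuous filtration by $\mathcal O$-submodules $V^\alpha M$, which are stable under $\theta$ and the $u^{-1}D_i$, and which satisfy $uV^\alpha M=V^{\alpha+1}M$.

**Definition 1.1.** The ideal $\mathcal V^\alpha\subseteq\mathcal O$ consists of the constant terms of the elements of $V^\alpha M\cap\mathcal O[u]$. We write $\mathcal V^{>\alpha}=\mathcal V^{\alpha+\varepsilon}$ for $0<\varepsilon\ll1$.

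We use three facts.

**(V1)** *The image of $V^\alpha M$ in $G$ is the Kashiwara–Malgrange filtration $V^\alpha G$. In particular, $V^\alpha G/uV^\alpha G$ is finite-dimensional, the eigenvalues of $\theta$ on it lie in $[\alpha,\alpha+1)$, and $V^NG\subseteq H''$ for $N\gg0$.* See [9, §1.2 and the proof of Proposition 1.4] and [17].

**(V2)** *One has $\dim_{\mathbf C}(\mathcal V^\alpha+J)/J=\nu[\alpha,\infty)$.* This is the description of the spectrum due to Varchenko and Scherk–Steenbrink [20], in the form given in [9, (1) and Proposition 1.4].

**(V3)** *One has $\mathfrak m\cdot\mathcal V^\alpha\subseteq\mathcal V^{>\alpha}$.* Indeed, $\mathcal V^\alpha/\mathcal V^{>\alpha}$ is a graded piece of the Hodge filtration on the mixed Hodge module of vanishing cycles of $f$ [19, §1]. This module is supported at the origin. A function vanishing on the support of a Hodge module kills its graded pieces [16, Lemme 3.2.6].

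**Remark 1.2** (Relation with multiplier ideals). By a theorem of Budur and Saito [2], $\mathcal V^{>c}=\mathcal J(f^c)$ for $0<c<1$. These ideals contain $J$ by [5, Proposition 3.8]. So (V2) identifies the spectral numbers in $(0,1)$ with the jumping coefficients of $f$ in that range, multiplicities included. $\square$

## 2. Products and Jacobian Ideals

We now prove Theorem C. The tool is the higher residue pairing of K. Saito [14]. It is not $\mathcal O$-bilinear, and the idea is that its commutators with the coordinates detect the powers of $J$. We construct the pairing explicitly, in a form that makes these commutators easy to compute.

Let $P=\mathcal O[1/f_1\cdots f_d]$, and let $\rho:P\to\mathbf C$ be the Grothendieck residue
$$\rho(\varphi)=\frac1{(2\pi i)^d}\int_{|f_1|=\varepsilon_1,\dots,|f_d|=\varepsilon_d}\varphi\;dx_1\wedge\dots\wedge dx_d .$$
It has the following properties [7, Chapter 5].

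(a) $\rho(\partial\varphi/\partial x_i)=0$.

(b) $\rho(\varphi)=0$ if $\varphi\in\mathcal O[1/\prod_{j\ne i}f_j]$ for some $i$.

(c) Given $g\in\mathcal O$ and positive integers $a_i$, one has $g\in(f_1^{a_1},\dots,f_d^{a_d})$ if and only if $\rho(rg/f_1^{a_1}\cdots f_d^{a_d})=0$ for all $r\in\mathcal O$.

Extend $\rho$ coefficientwise to a map $P((u))\to\mathbf C((u))$. The operator $D_i$ is invertible on $P((u))$, with
$$D_i^{-1}=\sum_{k\ge0}\Big(\frac u{f_i}\,\frac{\partial}{\partial x_i}\Big)^k\circ\frac1{f_i}.$$
This inverse preserves $P[[u]]$, reduces to $1/f_i$ modulo $u$, and introduces no denominators other than $f_i$.

For $b\in M$ write $\bar b(u)=b(-u)$. Given $\gamma\in\mathbf N^d$ and $a,b\in M$, put
$$K_\gamma(a,b)=\rho\Big(\bar b\cdot D_1^{-\gamma_1-1}\cdots D_d^{-\gamma_d-1}a\Big)\in\mathbf C((u)).$$
Then $K_\gamma(ua,b)=-K_\gamma(a,ub)=uK_\gamma(a,b)$. If $a,b\in\mathcal O[u]$ have constant terms $g$ and $h$, then $K_\gamma(a,b)\in\mathbf C[[u]]$ and
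$$K_\gamma(a,b)\big|_{u=0}=\rho\Big(\frac{gh}{f_1^{\gamma_1+1}\cdots f_d^{\gamma_d+1}}\Big).\tag{3}$$
The first lemma is a standard property of the higher residue pairing $K_0$. We include the proof.

**Lemma 2.1.** *One has $K_0(V^\alpha M,V^\beta M)\subseteq u^{\lceil\alpha+\beta-d\rceil}\,\mathbf C[[u]]$.*

*Proof.* Write $D=D_1\cdots D_d$. By (b), $K_0(D_ia,b)=0$. By (a),
$$K_0(a,D_ib)=\rho\Big(\big(f_i\bar b+u\,\partial\bar b/\partial x_i\big)\cdot D^{-1}a\Big)=\rho\big(\bar b\cdot D_iD^{-1}a\big)=0 .$$
So $K_0$ descends to a pairing on $G$.

It follows from (2) that $D^{-1}\theta=(\theta+d)D^{-1}$. Also $\overline{\theta b}=(u\,\partial/\partial u-f/u)\bar b$. The terms involving $f/u$ cancel in the following sum, leaving
$$K_0(\theta a,b)+K_0(a,\theta b)=\Big(u\frac{\partial}{\partial u}+d\Big)K_0(a,b).\tag{4}$$

By (V1), both $V^\alpha G$ and $V^\beta G$ lie in $u^{-j}H''$ for some $j$. Hence the orders in $u$ of the values of $K_0$ on $V^\alpha G\times V^\beta G$ are bounded below. We may assume that these values are not all zero. Let $k$ be the least order that occurs. The coefficient of $u^k$ is then a non-zero linear form on
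$$\big(V^\alpha G/uV^\alpha G\big)\otimes_{\mathbf C}\big(V^\beta G/uV^\beta G\big).$$
By (4), this form is an eigenvector of the transpose of $\theta\otimes1+1\otimes\theta$, with eigenvalue $k+d$. Therefore $k+d\ge\alpha+\beta$ by (V1). $\square$

**Lemma 2.2.** *For every $\gamma\in\mathbf N^d$,*
$$K_\gamma(V^\alpha M,V^\beta M)\subseteq u^{\lceil\alpha+\beta-d\rceil-|\gamma|}\,\mathbf C[[u]].$$

*Proof.* By (2), $[D_i^{k},x_i]=-kuD_i^{k-1}$ for every $k\in\mathbf Z$, while $D_j$ commutes with $x_i$ when $j\ne i$. Writing $\mathbf e_i$ for the $i$-th unit vector, we get
$$K_\gamma(x_ia,b)-K_\gamma(a,x_ib)=(\gamma_i+1)\,u\,K_{\gamma+\mathbf e_i}(a,b).$$
Since $V^\alpha M$ and $V^\beta M$ are $\mathcal O$-modules, the assertion follows from Lemma 2.1 by induction on $|\gamma|$. $\square$

*Proof of Theorem C.* Put $k=\lceil\alpha+\beta-d\rceil\ge1$. Let $g\in\mathcal V^\alpha$ and $h\in\mathcal V^\beta$ be the constant terms of $a\in V^\alpha M\cap\mathcal O[u]$ and $b\in V^\beta M\cap\mathcal O[u]$.

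Suppose that $|\gamma|=k-1$ and $r\in\mathcal O$. By Lemma 2.2, $K_\gamma(ra,b)$ is divisible by $u$. Thus (3) and (c) give
$$gh\ \in\ \bigcap_{|\gamma|=k-1}\big(f_1^{\gamma_1+1},\dots,f_d^{\gamma_d+1}\big).$$
This intersection is $J^k$. Indeed, the corresponding equality of monomial ideals holds in $\mathbf C\{y_1,\dots,y_d\}$, and $\mathcal O$ is a free module over this ring via $y_i\mapsto f_i$. $\square$

**Example 2.3** (Ordinary double points). If $f=\sum x_i^2$, then $J=\mathfrak m$ and $\mathcal V^{d/2+j}=\mathfrak m^j$ for $j\in\mathbf N$ (see [19]). So equality can hold in Theorem C, with any power of $J$. $\square$

**Example 2.4** (Powers of $f$). The operator $u\theta$ preserves $\mathcal O[u]$ and acts on constant terms as multiplication by $f$. Hence $f\cdot\mathcal V^\alpha\subseteq\mathcal V^{\alpha+1}$. Also $\mathcal V^{\alpha_1}=\mathcal O$ by (V2). Applying Theorem C to the product $f^k\cdot1$ gives
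$$f^k\in J^{\lceil k+2\alpha_1-d\rceil}\qquad\text{for } k>d-2\alpha_1 .$$
Membership in $J$ itself is the known bound for the Briançon–Skoda exponent of $f$ (see [10]). $\square$

We recover in particular the classical duality
$$(J:\mathcal V^{\alpha})=\mathcal V^{>d-\alpha}+J .\tag{5}$$
The right side is contained in the left by Theorem C. Since $\mathcal O/J$ is Gorenstein, the left side has length $\mu-\nu[\alpha,\infty)$ modulo $J$. By symmetry of the spectrum this number is $\nu(d-\alpha,\infty)$, which is the length of the right side modulo $J$.

The inclusion in $J^2$ lets us control the coefficients that arise when an element of $\mathcal V^\beta$ is written in terms of the $f_i$.

**Proposition 2.5.** *For every $\beta$ there is an ideal $I\subseteq\mathcal V^\beta$ such that*
$$I+J=\mathcal V^\beta+J\qquad\text{and}\qquad I\cap J\subseteq J\cdot\big(\mathcal V^{>\beta-1}+J\big).$$

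*Proof.* Choose $g_1,\dots,g_r\in\mathcal V^\beta$ whose classes form a basis of $(\mathcal V^\beta+J)/(\mathcal V^{>\beta}+J)$, and put
$$I=\mathcal V^{>\beta}+\mathbf Cg_1+\dots+\mathbf Cg_r .$$
This is an ideal by (V3). By the choice of the $g_j$, we have $I+J=\mathcal V^\beta+J$ and $I\cap J\subseteq\mathcal V^{>\beta}$.

Let $z=\sum z_if_i$ be an element of $I\cap J$, and let $h\in\mathcal V^{d+1-\beta}$. Theorem C shows that $\sum(hz_i)f_i\in J^2$. The $f_i$ form a basis of $J/J^2$ over $\mathcal O/J$, so $hz_i\in J$ for every $i$. By (5), $z_i\in\mathcal V^{>\beta-1}+J$. $\square$

## 3. An Inequality for Lengths

This section concerns an arbitrary ideal of parameters. We write $\ell$ for length.

**Theorem 3.1.** *Let $\mathfrak q=(y_1,\dots,y_d)\subseteq\mathcal O$ be $\mathfrak m$-primary, and let $1\le k\le 2d$. Let $I$ and $I'$ be ideals such that*
$$I^2\subseteq\mathfrak q^k,\qquad I+\mathfrak q\subseteq I',\qquad I\cap\mathfrak q\subseteq\mathfrak q\cdot I' .$$
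*Put $w=\ell\big((I+\mathfrak q)/\mathfrak q\big)$ and $h=\ell\big(I'/(I+\mathfrak q)\big)$. Then*
$$2w+h\ \le\ \Big(\frac{4d}k-1\Big)^d\cdot h .$$

Here is the idea. If $h$ is small, then squaring one of the $y_i$ nearly doubles the colength of $I+\mathfrak q$. In positive characteristic one can also take, in effect, fractional powers of the $y_i$. The colength is concave in each exponent, so it must be nearly linear in each of them. But for small exponents the ideal $I$ makes no contribution, and therefore $w$ is small. Concavity of this kind is familiar from Hilbert–Kunz theory; see [13] and [1].

*Proof.* Put $m=\ell\big(\mathcal O/(I+\mathfrak q)\big)$, so that $\ell(\mathcal O/\mathfrak q)=m+w$. Let $\mathfrak q_i$ be the ideal obtained from $\mathfrak q$ by replacing $y_i$ with $y_i^2$.

*Step 1: squaring a parameter.* The module $\mathfrak q/\mathfrak q_i$ is free of rank one over $\mathcal O/\mathfrak q$, generated by $y_i$. The image of $I\cap\mathfrak q$ in it is contained in the image of $y_iI'$. Hence
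$$\frac{I+\mathfrak q}{I+\mathfrak q_i}\ \cong\ \frac{\mathfrak q}{(I\cap\mathfrak q)+\mathfrak q_i}$$
surjects onto $\mathcal O/I'$, which has length $m-h$. Consequently
$$\ell\big(\mathcal O/(I+\mathfrak q_i)\big)\ \ge\ 2m-h\qquad\text{for } 1\le i\le d.\tag{6}$$
The ideal $I'$ is not used again.

*Step 2: reduction modulo $p$.* Choose $N$ with $\mathfrak m^N\subseteq\mathfrak m\mathfrak q^{k+1}$. Replace $I$ by $I+\mathfrak m^N$, and replace each $y_i$ by its Taylor polynomial of degree $N$. By Nakayama's lemma this does not change $\mathfrak q$, $\mathfrak q_i$, $I+\mathfrak q$ or $I+\mathfrak q_i$, and the inclusion $I^2\subseteq\mathfrak q^k$ persists. All of these ideals are now generated by polynomials.

Modulo $\mathfrak m^{N+1}$, their colengths and the inclusions
$$\mathfrak m^N\subseteq I,\qquad\mathfrak m^N\subseteq\mathfrak q^{k+1},\qquad I^2\subseteq\mathfrak q^k$$
are expressed by the ranks of finitely many matrices. Take a finitely generated subring of $\mathbf C$ containing the coefficients of the generators and the inverses of the non-zero minors of these matrices. Reduce modulo a maximal ideal, with finite residue field $\mathbf k$.

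Using Nakayama's lemma once more, we obtain elements $y_i$ and an ideal $I$ of finite colength in $R=\mathbf k[[x_1,\dots,x_d]]$ with the following properties: the numbers $m$ and $w$ are unchanged, (6) holds, and $I^2\subseteq\mathfrak q^k$.

*Step 3: a concave function.* Let $q$ be a large power of the characteristic, and let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$. For $a\in\mathbf N^d$ put
$$\Lambda(a)=\ell\Big(R\big/\big(I^{[q]}+(y_1^{a_1},\dots,y_d^{a_d})\big)\Big).$$
When all the $a_i$ are positive, put $\lambda(a)=\Lambda(a)/(a_1\cdots a_d)$.

If $Q$ is a module of finite length and $y\in R$, multiplication by $y$ maps $y^jQ/y^{j+1}Q$ onto $y^{j+1}Q/y^{j+2}Q$. It follows that $\Lambda$ is concave in each variable separately. Since $\Lambda$ vanishes when $a_i=0$, the function $\lambda$ is non-increasing in each variable.

The Frobenius endomorphism of $R$ is flat [11], and passing to a $q$-th Frobenius power multiplies colengths by $q^d$. So if we set $c=m-h/2$, then (6) gives
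$$\lambda(q,\dots,q)=m,\qquad\lambda(q,\dots,q,2q,q,\dots,q)\ge c,\tag{7}$$
whatever the position of the entry $2q$.

Now let $b=\big\lfloor k\lfloor q/2\rfloor/d\big\rfloor$. For large $q$ we have $1\le b\le q$, and
$$I^{[q]}\subseteq I^q\subseteq\mathfrak q^{k\lfloor q/2\rfloor}\subseteq\mathfrak q^{db}\subseteq(y_1^b,\dots,y_d^b).$$
As the $y_i$ form a regular sequence, this yields
$$\lambda(b,\dots,b)=\ell(R/\mathfrak q)=m+w.\tag{8}$$

*Step 4: lowering the exponents one at a time.* For $0\le j\le d$ put
$$E_j=\lambda(\underbrace{b,\dots,b}_{j},q,\dots,q)-c .$$
By (7) and (8), $E_0=h/2$ and $E_d=w+h/2$.

Fix $j<d$, and write $\phi(s)=\lambda(b,\dots,b,s,q,\dots,q)$, with $s$ in position $j+1$. The monotonicity of $\lambda$ and (7) give $\phi(2q)\ge c$. Apply the concavity of $s\,\phi(s)$ at the points $b\le q\le2q$. This gives
$$(2q-b)\,\phi(q)\ \ge\ b\,\phi(b)+2(q-b)\,\phi(2q)\ \ge\ b\,\phi(b)+2(q-b)\,c .$$
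Subtracting $(2q-b)c$ from both sides, we find that $(2q-b)E_j\ge bE_{j+1}$. Therefore
$$w+\frac h2=E_d\ \le\ \Big(\frac{2q}b-1\Big)^dE_0=\Big(\frac{2q}b-1\Big)^d\cdot\frac h2 .$$
As $q\to\infty$, the ratio $2q/b$ tends to $4d/k$. The theorem follows. $\square$

## 4. Inequalities for the Spectrum

We now combine the previous two sections. The following statement is more precise than Theorem A.

**Theorem 4.1.** *Let $0<\alpha<d/2$, and put $k=\lceil d-2\alpha\rceil$. Then*
$$2\,\nu(0,\alpha]+\nu(\alpha,\alpha+1)\ \le\ \Big(\frac{4d}{k}-1\Big)^d\cdot\nu(\alpha,\alpha+1).$$

*Proof.* Put $\beta=d-\alpha$. Let $I$ be the ideal given by Proposition 2.5, and let $I'=\mathcal V^{>\beta-1}+J$. Since $I\subseteq\mathcal V^\beta$, Theorem C gives $I^2\subseteq J^k$, and $1\le k\le d$. So Theorem 3.1 applies with $\mathfrak q=J$. By (V2) and the symmetry of the spectrum,
$$w=\nu[\beta,\infty)=\nu(0,\alpha],\qquad h=\nu(\beta-1,\beta)=\nu(\alpha,\alpha+1).\qquad\square$$

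*Proof of Theorem A.* The assertion is unchanged by the substitution $\alpha\mapsto d-1-\alpha$, so we may assume that $\alpha\le(d-1)/2$. If $\alpha\le0$, then $\nu(-\infty,\alpha]=0$ and there is nothing to prove. Otherwise Theorem 4.1 gives $\nu(0,\alpha]\le(4d)^d\,\nu(\alpha,\alpha+1)$. $\square$

*Proof of Corollary B.* For the first assertion, take $\alpha=d-p-1$ in Theorem A and note that
$$s_p\ge\nu(\alpha,\alpha+1),\qquad\sum_{i>p}s_i=\nu(-\infty,\alpha],\qquad\sum_{i<p}s_i\le\nu[\alpha+1,\infty).$$
For the second, take $\alpha=(d-1)/2$ in Theorem 4.1. The left side is then equal to $\mu$. Hence $\nu(\alpha,\alpha+1)\ge(4d)^{-d}\mu$, which is equivalent to (1). $\square$

**Example 4.2** (Fermat cubics). The spectrum of $x_1^3+\dots+x_d^3$ consists of the numbers $(d+j)/3$ with multiplicity $\binom dj$. The central open interval of length one contains at most three of these values, and so carries a fraction $O(d^{-1/2})$ of the spectrum. Thus the constant in Theorem A must depend on $d$. The same example shows that no such inequality holds for open intervals of length $1/3$. $\square$

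**Remark 4.3** (Better constants). For $\alpha\le d/4$, the constant in Theorem 4.1 is at most $7^d$. Also, adding the square of a new variable translates the spectrum by $1/2$. So if $f$ is not a Morse function, the splitting lemma allows one to replace $(4d)^{-d}$ in Theorem A by $(4r)^{-r}$, where $r$ is the corank of the Hessian of $f$ at the origin. $\square$

**Remark 4.4.** We do not know whether Theorem A holds with a constant that decays only polynomially in $d$. $\square$

## 5. Ideals of Finite Colength

We return to ordinary multiplier ideals and prove Theorem D. Let $X$ be a smooth complex variety of dimension $d$, and let $\mathfrak a\subseteq\mathcal O_X$ be an ideal whose only zero is a point $x$. With the multiplicities of [5, Definition 1.22],
$$\kappa_i(\mathfrak a)\le t\quad\Longleftrightarrow\quad\ell\big(\mathcal O_X/\mathcal J(\mathfrak a^t)\big)\ge i .\tag{9}$$

We use degeneration to monomial ideals, following de Fernex, Ein and Mustaţă [3]. Degenerating $\mathfrak a$ itself can only lower the jumping coefficients, which is the wrong direction for an upper bound. Instead we degenerate the ideals of a valuation computing the log canonical threshold.

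*Proof of Theorem D.* Put $c=\kappa_1(\mathfrak a)$. Choose a divisorial valuation $v$, with log discrepancy $A$, such that $c=A/v(\mathfrak a)$. Its centre is $x$. For integers $s\ge1$ let
$$\mathfrak b_s=\{g\mid v(g)\ge s\}.$$
These ideals have finite colength, so by means of local coordinates we may regard them as ideals of $\mathbf C[x_1,\dots,x_d]$ supported at the origin.

Let $\mathfrak n_s$ be the initial ideal of $\mathfrak b_s$ for a fixed monomial order. It has the same colength as $\mathfrak b_s$, and $\mathfrak n_s\cdot\mathfrak n_t\subseteq\mathfrak n_{s+t}$. By semicontinuity of the log canonical threshold ([4], [3]),
$$\mathrm{lct}(\mathfrak n_s)\le\mathrm{lct}(\mathfrak b_s)\le A/s .$$
By Howald's theorem [8], the threshold of a monomial ideal is computed by a monomial valuation. So there is a vector $w^{(s)}\in\mathbf R_{\ge0}^d$ with $\sum_i w_i^{(s)}=c$ such that
$$\langle w^{(s)},e\rangle\ \ge\ cs/A\ =\ s/v(\mathfrak a)\qquad\text{whenever } x^e\in\mathfrak n_s .$$

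Let $w$ be a limit point of the sequence $w^{(n!)}$. If $x^e\in\mathfrak n_s$ and $n\ge s$, then $x^{(n!/s)e}\in\mathfrak n_{n!}$. Passing to the limit gives
$$\langle w,e\rangle\ge s/v(\mathfrak a)\qquad\text{for all } s\ge 1\text{ and all } x^e\in\mathfrak n_s .\tag{10}$$
Since $\mathfrak n_1$ is the maximal ideal, every $w_i$ is positive. Moreover $\kappa_1(w)=\sum w_i=c$.

Now fix $\tau\ge0$ and put $s=\lfloor\tau\,v(\mathfrak a)\rfloor+1$. Every $g\in\mathcal J(\mathfrak a^{c+\tau})$ satisfies
$$v(g)>(c+\tau)\,v(\mathfrak a)-A=\tau\,v(\mathfrak a),$$
so $\mathcal J(\mathfrak a^{c+\tau})\subseteq\mathfrak b_s$. By (10), no monomial $x^e$ with $\langle w,e\rangle\le\tau$ lies in $\mathfrak n_s$. Hence
$$\ell\big(\mathcal O_X/\mathcal J(\mathfrak a^{c+\tau})\big)\ \ge\ \#\{e\in\mathbf N^d\mid\langle w,e\rangle\le\tau\}\ =\ \#\{i\mid\kappa_i(w)\le c+\tau\}.$$
In view of (9), this says that $\kappa_i(\mathfrak a)\le\kappa_i(w)$ for every $i$. $\square$

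**Corollary 5.1.** *For each $i$, the supremum of $\kappa_i(\mathfrak a)/\kappa_1(\mathfrak a)$ over all such ideals $\mathfrak a$ in dimension $d$ equals*
$$\sup\Big\{\kappa_i(w)\ \Big|\ w\in\mathbf R_{>0}^d,\ \sum w_j=1\Big\}.$$

*Proof.* One inequality is Theorem D. For the other, note that $\kappa_i(w)$ is continuous and homogeneous of degree one in $w$. Every rational $w$ is proportional to a vector $(1/m_1,\dots,1/m_d)$ with the $m_j$ positive integers, and such a vector is realized by a diagonal ideal [5, Example 1.9]. $\square$

**Example 5.2.** Since $\kappa_2(w)=\kappa_1(w)+\min w_j$, Theorem D gives
$$\kappa_2(\mathfrak a)\le\Big(1+\frac1d\Big)\kappa_1(\mathfrak a),$$
with equality for the maximal ideal. Similarly, the $n^d$ exponents with $0\le e_j<n$ show that $\kappa_{n^d}(\mathfrak a)\le n\,\kappa_1(\mathfrak a)$. In other words, if $c$ is the log canonical threshold of $\mathfrak a$, then $\mathcal J(\mathfrak a^{nc})$ has colength at least $n^d$. Subadditivity alone gives the lower bound $\binom{n+d-1}{d}$. $\square$
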